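\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\oF}{\overline F}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Local probabilities of randomly stopped power law sums\\ with an arbitrary left tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first order asymptotics of $\PP(X_1+\dots+X_N=t)$, $t\to+\infty$, for iid integer valued summands and an independent number of terms $N$. The only assumption is that $\PP(X_1=t)$ and $\PP(N=t)$ vary regularly at $+\infty$ with indices below $-1$. All such indices and all slowly varying factors are allowed, and the negative part of $X_1$ is arbitrary. As a consequence we obtain necessary and sufficient conditions for the three standard asymptotic relations, which answers a question of Bloznelis.
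\end{abstract}

\noindent Keywords: randomly stopped sum, local probabilities, regular variation, ladder heights, harmonic renewal measure.

\section{Introduction}

Throughout, $X,X_1,X_2,\dots$ are iid with values in $\mathbb Z$, $S_n=X_1+\dots+X_n$, and $N$ takes values in $\{0,1,\dots\}$ and is independent of the summands. We write $\mu=\EE X$ when the mean is defined. We study $\PP(S_N=t)$, as the integer $t$ tends to $+\infty$, under the condition
\begin{equation}\label{RV}
\PP(X=t)\sim t^{-\alpha}L_1(t),\qquad \PP(N=t)\sim t^{-\gamma}L_2(t),\qquad \alpha,\gamma>1,
\end{equation}
with slowly varying $L_1,L_2$. For $X\ge0$ and $\max\{\alpha,\gamma\}>2$, Bloznelis \cite[Theorem 1]{Bl} showed which of the relations
\begin{align}
\PP(S_N=t)&\sim(\EE N)\PP(X=t),\label{r1}\\
\PP(S_N=t)&\sim\mu^{-1}\PP(N=\lfloor t/\mu\rfloor),\label{r2}\\
\PP(S_N=t)&\sim(\EE N)\PP(X=t)+\mu^{-1}\PP(N=\lfloor t/\mu\rfloor)\label{r3}
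\end{align}
applies. He also treated $X\ge0$ and $\alpha,\gamma<2$ when $L_1$ has a positive limit, and he asked for the minimal conditions under which (\ref{RV}) implies each of (\ref{r1})--(\ref{r3}).

We find the asymptotics of $\PP(S_N=t)$ under (\ref{RV}) alone. The answer is expressed through a complex valued substitute for $\EE e^{\theta X}-1$, which is infinite for $\theta>0$. Put
\[
\beta=\alpha-1,\qquad \nu=\gamma-1,\qquad M(x)=\EE\min\{N,x\},\qquad J=\beta\int_1^{1+i\infty}e^xx^{-\alpha}dx,
\]
and define real functions $A,B$ on $(0,\infty)$ by
\begin{equation}\label{Psi}
\Psi(\theta)=A(\theta)+iB(\theta)=\EE\bigl(e^{\theta X};\,\theta X\le1\bigr)-1+J\,\PP(\theta X>1).
\end{equation}
Laplace's formula for $1/\Gamma(\alpha)$ gives $\im J=\pi/\Gamma(\beta)$, so that $B(\theta)=\pi\PP(\theta X>1)/\Gamma(\beta)>0$. The function $\Psi$ is bounded and tends to $0$ as $\theta\downarrow0$. By $Z$ we denote a standard Cauchy variable independent of $N$.

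\begin{tm}\label{T1}
Assume (\ref{RV}).

\noindent(i) If $\EE N<\infty$, then
\begin{equation}\label{main1}
\PP(S_N=t)\sim(\EE N)\PP(X=t)+\frac1{\Gamma(\nu)}\int_0^\infty e^{-\theta t}\,\PP\bigl(NA(\theta)>1\bigr)d\theta .
\end{equation}
(ii) If $\EE N=\infty$, then
\begin{equation}\label{main2}
\PP(S_N=t)\sim\frac1{\Gamma(\nu)}\int_0^\infty e^{-\theta t}\,\PP\bigl(N(A(\theta)+B(\theta)Z)>1\bigr)d\theta .
\end{equation}
The probability under the integral in (\ref{main2}) may be replaced by
\begin{align*}
&\PP\bigl(N|\Psi(\theta)|>1\bigr)\,\frac{\sin\bigl(\nu(\pi-\arg\Psi(\theta))\bigr)}{\sin\nu\pi}&&\text{for }\gamma<2,\\
&\PP\bigl(NA(\theta)>1\bigr)+\pi^{-1}B(\theta)M\bigl(1/|\Psi(\theta)|\bigr)&&\text{for }\gamma=2.
\end{align*}
\end{tm}

Here $X$ need not have a mean or belong to a domain of attraction. The function $A$ need not vary regularly and can change sign infinitely often near $0$, which is why the general answer is an integral. The next theorem settles the question about minimal conditions. Note that (\ref{r1}), (\ref{r3}) presuppose $\EE N<\infty$, and (\ref{r2}), (\ref{r3}) presuppose $0<\mu<\infty$.

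\begin{tm}\label{T2}
Assume (\ref{RV}).

\noindent(i) Let $\EE N<\infty$. Then (\ref{r1}) holds if and only if
\begin{equation}\label{crit}
\PP\bigl(NA(\theta)>1\bigr)=o\bigl(\PP(\theta X>1)\bigr)\qquad\text{as }\theta\downarrow0 .
\end{equation}
This condition is automatic if $\alpha<2$, if $-\infty\le\mu<0$, or if $\gamma>\max\{\alpha,2\}$. For $0<\mu<\infty$ it means that $\PP(N=t)=o(\PP(X=t))$. For $\mu=0$ and $\alpha>2$ one may replace $A(\theta)$ in (\ref{crit}) by $\EE\min\{\theta^2X^2,\theta|X|\}$.

\noindent(ii) Let $0<\mu<\infty$. Then
\[
\PP(S_N=t)\sim M(t)\PP(X=t)+\mu^{-1}\PP(N=\lfloor t/\mu\rfloor).
\]
Hence (\ref{r3}) holds whenever $\EE N<\infty$, and (\ref{r2}) holds if and only if $M(t)\PP(X=t)=o(\PP(N=t))$.
\end{tm}

In regular cases the integrals can be evaluated. We write $X^{\pm}=\max\{\pm X,0\}$.

\begin{cor}\label{C1}
Assume (\ref{RV}). Suppose that, as $\theta\downarrow0$, $A$ is positive and regularly varying with index $\rho>0$, and $B=o(A)$. Then, with $n_t=1/A(1/t)$,
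\[
\PP(S_N=t)\sim M(n_t)\PP(X=t)+\frac{\Gamma(1+\rho\nu)}{\Gamma(\nu)}\,\frac{\PP(N>n_t)}t .
\]
This applies in each of the following cases.

(a) $0<\mu<\infty$. Here $\rho=1$ and $n_t\sim t/\mu$.

(b) $\alpha=2$ and $\EE\min\{X^-,t\}=o(\EE\min\{X^+,t\})$. Here $\rho=1$ and $n_t\sim t/\EE\min\{X^+,t\}$.

(c) $\mu=0$ and $\EE X^2<\infty$. Here $\rho=2$ and $n_t\sim2t^2/\EE X^2$.

(d) $\mu=0$, $\PP(X<-t)$ varies regularly with index $-\rho\in(-2,-1)$, and $\PP(X>t)=o(\PP(X<-t))$. Here $n_t\sim(\rho-1)/\bigl(\Gamma(2-\rho)\PP(X<-t)\bigr)$.
\end{cor}

\begin{cor}\label{C2}
Assume (\ref{RV}) with $\alpha,\gamma<2$, and let $\PP(X<-t)/\PP(X>t)\to\kappa\in[0,\infty)$. Then
\[
\PP(S_N=t)\sim\frac{\Gamma(1-\nu)\Gamma(1+\beta\nu)\Gamma(1-\beta)^\nu}{\pi}\,\im\bigl[(\kappa+e^{i\pi\beta})^\nu\bigr]\,\frac{\PP\bigl(N>1/\PP(X>t)\bigr)}t .
\]
\end{cor}

For $X\ge0$ and $L_1\to a$ this is the case of \cite[Theorem 1(iv)]{Bl}. Our constant is proportional to $a^{\gamma-1}$. The arXiv version of \cite{Bl} has a different power of $a$, because the stable limit is rescaled there by $a^{1/\alpha}$ in place of $a^{1/(\alpha-1)}$.

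All of the above follows from one estimate, which is uniform in a discount parameter.

\begin{tm}\label{T3}
Assume the first relation of (\ref{RV}). As $t\to+\infty$, uniformly in $0\le\lambda\le1$,
\[
\ell_\lambda(t):=\sum_{n\ge1}\frac{\PP(S_n=t)}{n(1+\lambda)^n}\sim\int_0^\infty e^{-\theta t}\,\PP\bigl(A(\theta)+B(\theta)Z>\lambda\bigr)d\theta .
\]
\end{tm}

With an arbitrary left tail, no local limit theorem for $S_n$ is available. We use instead that $\ell_\lambda$ is determined by the discounted ladder height distribution. This distribution is a mixture of shifts of the right tail of $X$, so it is regular uniformly in $\lambda$, and its scaling limits have completely monotone densities. We identify the limits of $\ell_\lambda$ from this fact, and treat separately the case of a degenerate limit.

Let us compare with earlier work. For $X\ge0$, the probability $\PP(S_N=t)$ is the partition function of a critical Gibbs partition, see Stufler \cite{St}. In that setting Baeriswyl and Stufler \cite{BS} recently settled the boundary $\alpha=2$; the case $X\ge0$ of Corollary \ref{C1}(b) is due to them. For signed summands with $\mu>0$, Borovkov and Borovkov \cite{BB} obtained results of the type (\ref{r2}), (\ref{r3}), assuming a finite variance or attraction to a stable law. Theorems 2--7 of \cite{Bl} give sufficient conditions for (\ref{r1})--(\ref{r3}) for signed summands, with restrictions on the left tail, on $L_1$, or on the moments of $N$. These two papers also cover weights that are not regularly varying, which we do not consider. For the tails $\PP(S_N>t)$ see \cite{DFK}, and for local large deviations in stable domains of attraction see \cite{Be,CD}.

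The sequence $\ell_0$ is the harmonic renewal measure of \cite{GOT}. The idea of describing Wiener--Hopf factors by the argument of an analytically continued exponent comes from the work of Rogers \cite{Ro} and Kwa\'snicki \cite{Kw} on L\'evy processes with completely monotone jumps. Theorem \ref{T3} is an asymptotic, one-sided counterpart of their representation. The sum of an exponential term and a heavy-tailed term that appears in our proof is familiar from heavy traffic theory \cite{OBG}.

The proofs are in Section 2. Section 3 states the classical facts that we cite, and Section 4 evaluates a Cauchy integral.

\section{Proofs}

We begin with four lemmas. We then prove Theorem \ref{T3} and deduce the other results from it.

\medskip\noindent
{\bf Notation and auxiliary lemmas.} Write $p(k)=\PP(X=k)$, $q(n)=\PP(N=n)$, $\oF(x)=\PP(X>x)$ and $\delta=\min\{\beta,1\}/2$. Positive constants $c,C$, and those implied by $O$ and $\asymp$, never depend on $\lambda$ or $t$. A subscript shows dependence on a further parameter. For a sequence $a$ on $\{0,1,\dots\}$ put $\hat a(z)=\sum_ka(k)e^{-zk}$.

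Let $0<\lambda\le1$, $s=(1+\lambda)^{-1}$ and $\tau=\min\{n\ge1:S_n>0\}$. For integers $y\ge0$, $k\ge1$ define
\[
v(y)=\sum_{n\ge0}s^{n+1}\PP(\tau>n,\,S_n=-y),\qquad
f(k)=\EE(s^\tau;\,\tau<\infty,\,S_\tau=k)=\sum_{y\ge0}v(y)p(k+y).
\]
Set $f(0)=0$, $V=\hat v$, $\Phi=1-\hat f$, and define the renewal sequence $u$ by $\hat u=1/\Phi$. We have $v(0)\ge1/2$, $V(0)<\infty$ and $\Phi(0)>0$. The function $\Phi$ is increasing and concave on $[0,\infty)$. Put $w(0)=0$ and
\[
w(k)=k\ell_\lambda(k),\qquad \omega(\theta)=\arg\bigl(\lambda-A(\theta)+iB(\theta)\bigr)\in(0,\pi),\qquad
\tilde w(t)=\frac1\pi\int_0^\infty e^{-\theta}\omega(\theta/t)d\theta .
\]
Since $\omega/\pi=\PP(A+BZ>\lambda)$, Theorem \ref{T3} says that $w(t)\sim\tilde w(t)$. Theorem \ref{TA}(ii) gives $\hat w=\Phi'/\Phi$. Differentiating also $\hat u$ and $\hat w$, and writing $g(k)=kf(k)$, $g_2(k)=k^2f(k)$, we obtain
\begin{equation}\label{conv}
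w=g*u,\qquad ku(k)=(w*u)(k),\qquad kw(k)=(g_2*u)(k)+(w*w)(k).
\end{equation}
By Theorem \ref{TA}(ii) again, $1/V$ is positive and concave, so $\theta V(\theta)$ is nondecreasing. For $x>0$, $R\ge1$ this gives the first bound below, and summing over dyadic blocks gives the second:
\begin{equation}\label{vb}
\sum_{y\le Rx}v(y)\le eRV(1/x),\qquad \sum_yv(y)(1+y/x)^{-1-\delta}\le CV(1/x).
\end{equation}
Finally, for $x>0$ let $b(x)=V(1/x)B(1/x)$ and
\begin{equation}\label{ft}
\tilde p(x)=\frac1\pi\int_0^\infty e^{-\theta x}B(\theta)d\theta,\qquad
\tilde f(x)=\sum_yv(y)\tilde p(x+y)=\frac1{\pi x}\int_0^\infty e^{-\theta}b(x/\theta)d\theta .
\end{equation}
Theorem \ref{TA}(i) shows that $\tilde p(k)\sim\beta\oF(k)/k\sim p(k)$. Hence $f(k)\sim\tilde f(k)$ as $k\to\infty$, \emph{uniformly in} $\lambda$, and $f(k)\le C\tilde f(k)$ for all $k\ge1$. We fix $k_0$, independent of $\lambda$, such that $f(k)\ge\tilde f(k)/2$ for $k\ge k_0$.

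\begin{lem}\label{L1}
For $1\le x\le y$, $\theta>0$, and integers $k\ge1$, $t\ge\max\{x,k_0\}$ we have
\begin{gather}
0\le-x\tilde f'(x)\le C\tilde f(x),\qquad x\tilde f(x)\asymp b(x),\qquad
c\Bigl(\frac xy\Bigr)^{\alpha+1}\le\frac{\tilde f(y)}{\tilde f(x)}\le C\Bigl(\frac xy\Bigr)^{\delta},\label{reg}\\
\Phi(\theta)\asymp\Phi(0)+\sum_{j\ge1}f(j)\min\{1,j\theta\}\asymp\Phi(0)+\sum_{j\ge1}\tilde f(j)\min\{1,j\theta\},\label{Phib}\\
b(x)\le C\sum_{j\le t}f(j)\min\{1,j/x\}\le C\Phi(1/x),\label{bb}\\
w(k)\le C,\qquad ku(k)\le C\sum_{j\le k}u(j)\le C/\Phi(1/k).\label{ub}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L1}]
By Theorem \ref{TA}(i) and Potter's bounds,
\[
0\le-x\tilde p'(x)\le C\tilde p(x),\qquad x\tilde p(x)\asymp B(1/x),\qquad c(x/y)^{\alpha+1}\le\tilde p(y)/\tilde p(x)\le C(x/y)^{1+\delta}.
\]
The derivative bound and the lower ratio bound pass to the mixture $\tilde f$. For $j\ge0$ we have $ce^{-j/x}\le\tilde p(x+j)/\tilde p(x)\le C(1+j/x)^{-1-\delta}$, so (\ref{vb}) yields $x\tilde f(x)\asymp b(x)$. The upper ratio bound follows, since $V(1/x)/x$ is nonincreasing and $B(1/y)\le C(x/y)^\delta B(1/x)$.

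For $k_0\le t\le\infty$, the sums over $1\le j\le t$ of $f(j)\min\{1,j\theta\}$ and of $\tilde f(j)\min\{1,j\theta\}$ are comparable. Indeed, each term with $j<k_0$ is at most $C$ times the term $j=k_0$. This gives (\ref{Phib}). It also gives (\ref{bb}), because $\sum_{1\le j\le x}\tilde f(j)j/x\ge cx\tilde f(x)$.

By (\ref{reg}), $g(k)\le C\sum_{i>k}f(i)$. The sum $\sum_{j\le k}u(j)\sum_{i>k-j}f(i)$ is the probability that the terminating renewal process with step law $f$ exceeds $k$. Hence $w=g*u\le C$. The rest of (\ref{ub}) follows from (\ref{conv}) and $\sum_{j\le k}u(j)\le e\hat u(1/k)$.
\end{proof}

The next lemma is a truncated form of the Wiener--Hopf factorization. For $x\ge1$, $\theta>0$, $y\ge0$ and complex $z$ put
\[
R_x(z)=1-\sum_{k\le x}f(k)e^{zk/x},\qquad
h_{x,\theta}(y)=e^{-\theta y}\,\frac{1+\Psi(\theta/x)-\EE\bigl(e^{\theta X/x};X\le x(1+y)\bigr)}{\oF(x)} .
\]

\begin{lem}\label{L2}
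We have $|h_{x,\theta}(y)|\le C_\theta(1+y)^{-1-\delta}$ and
\begin{equation}\label{WH}
V(\theta/x)\bigl(\lambda-\Psi(\theta/x)\bigr)=R_x(\theta)-\oF(x)\sum_yv(y)h_{x,\theta}(y/x).
\end{equation}
In particular, for all $x\ge1$,
\begin{equation}\label{WH1}
V(1/x)\bigl(\lambda-\Psi(1/x)\bigr)=R_x(1)+O(b(x)).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $a=\theta/x$. Conditioning on the last step gives
\begin{align*}
(1+\lambda)V(a)&=1+\sum_yv(y)e^{-ay}\,\EE(e^{aX};X\le y),\\
\sum_{k\le x}f(k)e^{ak}&=\sum_yv(y)e^{-ay}\,\EE(e^{aX};y<X\le y+x).
\end{align*}
Thus $R_x(\theta)=\sum_yv(y)e^{-ay}\bigl(1+\lambda-\EE(e^{aX};X\le x+y)\bigr)$, which is (\ref{WH}).

By (\ref{Psi}), the numerator of the fraction in $h_{x,\theta}$ has modulus at most $C_\theta\oF(x)+\sum_{x<k\le x(1+y)}e^{ak}p(k)$. For $k>x$ we have $p(k)\le Cx^{-1}\oF(x)(k/x)^{-1-\delta}$. Therefore
\[
|h_{x,\theta}(y)|\le C_\theta\Bigl(e^{-\theta y}+\int_1^{2+y}e^{\theta(r-y)}r^{-1-\delta}dr\Bigr)\le C_\theta(1+y)^{-1-\delta}.
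\]
Now (\ref{WH1}) follows from (\ref{vb}).
\end{proof}

\begin{lem}\label{L3}
If $t\to\infty$ and $t'/t\to1$, then $w(t')-w(t)\to0$ uniformly in $\lambda$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L3}]
We may take $t'\ge t$. By (\ref{conv}) and $w\le C$, it suffices to show that both $g_2*u$ and $w*w$ change by $o(t)$ between $t$ and $t'$.

Fix $0<\eta<1/4$ and consider $\sum_ju(j)g_2(r-j)$ for $r=t,t'$, where $t'\le(1+\eta)t$. By (\ref{Phib}) and (\ref{ub}), the terms with $j>(1-\eta)t$ contribute at most
\[
\frac C{t\Phi(1/t)}\cdot2\eta t\sum_{k\le t}kf(k)\le C\eta t .
\]
For the other terms, $g_2(t'-j)\sim g_2(t-j)$ uniformly, by (\ref{reg}). Their sum for $r=t$ is at most $tw(t)\le Ct$. Since $\eta$ is arbitrary, the claim for $g_2*u$ follows.

Now fix a large integer $n$. Let $\bar g(k)=g(k)$ for $k\le n$ and $\bar g(k)=k\tilde f(k)$ for $k>n$, and put $\bar w=\bar g*u$. Then $|\bar w-w|\le\eps_nw$, where $\eps_n\to0$ does not depend on $\lambda$. So it suffices to treat $\bar w*\bar w$. We claim that
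\begin{equation}\label{Four}
|\hat{\bar w}(z)|\le C_n/|z|,\qquad z=1/t+i\xi,\quad|\xi|\le\pi .
\end{equation}
Given this, Fourier inversion bounds the change of $\bar w*\bar w$ by
\[
C_n\int_{-\pi}^\pi\min\{1,|z|(t'-t)\}\,|z|^{-2}d\xi .
\]
This is $o(t)$, by rescaling $\xi$ by $1/t$ and dominated convergence.

To prove (\ref{Four}), note that the differences $\bar g(k)-\bar g(k-1)$, $k\ge1$, sum to zero and have modulus at most $C_n\tilde f(k)$, by (\ref{reg}). Hence, by (\ref{Phib}),
\[
|(1-e^{-z})\hat{\bar g}(z)|=\Bigl|\sum_{k\ge1}\bigl(\bar g(k)-\bar g(k-1)\bigr)(e^{-zk}-1)\Bigr|\le C_n\Phi(|z|).
\]
As $|1-e^{-z}|\ge c|z|$, it remains to show that $|\Phi(z)|\ge c\Phi(|z|)$. We may take $\xi\ge0$. For $\xi\le1/t$ we have $\re\Phi(z)\ge\Phi(1/t)\ge\Phi(|z|)/2$.

Let $\xi>1/t$ and $j_0=\lceil2\pi k_0/\xi\rceil$. On a block $j<k\le2j$ with $j\ge j_0$ we have $f(k)\asymp\tilde f(j)$ and $\sum(1-\cos k\xi)\ge j-\pi/\xi\ge j/2$. Also $\sum_{1/\xi<k\le j_0}f(k)\le Cj_0\tilde f(j_0)$, by (\ref{reg}). Thus
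\[
\re\Phi(z)\ge\Phi(0)+\frac12\sum_kf(k)(1-\cos k\xi)\ge\Phi(0)+c\sum_{k>1/\xi}f(k).
\]
Moreover,
\[
\im\Phi(z)=\sum_kf(k)e^{-k/t}\sin k\xi\ge c\xi\sum_{k\le1/\xi}kf(k)-\sum_{k>1/\xi}f(k).
\]
These two bounds and (\ref{Phib}) give $|\Phi(z)|\ge c\Phi(\xi)\ge c\Phi(|z|)/2$.
\end{proof}

From now on $(t,\lambda)$ runs through a sequence with $t\to\infty$ and $0<\lambda\le1$.

\begin{lem}\label{L4}
Every such sequence has a subsequence along which
\begin{equation}\label{lim}
\Phi(z/t)/\Phi(1/t)\to\Phi_*(z),\qquad z>0 .
\end{equation}
Whenever (\ref{lim}) holds, $\Phi_*'/\Phi_*$ is the Laplace transform of a continuous function $w_*$ on $(0,\infty)$, which is strictly positive unless $\Phi_*\equiv1$. Moreover, $w(k)\to w_*(x)$ if $k/t\to x\in(0,\infty)$, and $\tilde w(t)\to w_*(1)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L4}]
Let $\Pi_t$ be the probability measure on $[0,\infty]$ with mass $\Phi(0)/\Phi(1/t)$ at $\infty$ and mass $f(k)(1-e^{-k/t})/\Phi(1/t)$ at $k/t$. The left side of (\ref{lim}) is the $\Pi_t$-integral of $(1-e^{-zx})/(1-e^{-x})$, which is continuous on $[0,\infty]$. Weak compactness gives the first claim.

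Since $w_*$ is determined by $\Phi_*$, we may pass to further subsequences to prove the other claims. Let $v_t$ have mass $v(y)/V(1/t)$ at $y/t$. By (\ref{vb}), $v_t[0,R]\le eR$ for $R\ge1$. Using also (\ref{bb}), we may assume that $\Pi_t\to\Pi_*$ weakly, that $v_t\to v_*$ vaguely on $[0,\infty)$, and that
\[
\sigma_t:=V(1/t)\oF(t)/\Phi(1/t)\to\sigma\in[0,\infty).
\]
The bound on $v_t[0,R]$ lets us pass to the limit in $v_t$-integrals of functions that converge locally uniformly to a continuous limit and are uniformly $O((1+y)^{-1-\delta})$. In particular, for $k/t\to x>0$,
\[
\frac{tf(k)}{\Phi(1/t)}=\sigma_t\int\frac{tp(k+ty)}{\oF(t)}v_t(dy)\to f_*(x):=\sigma\beta\int(x+y)^{-\alpha}v_*(dy).
\]
Therefore $\Phi_*(z)=\Pi_*\{\infty\}+\Pi_*\{0\}z+\int_0^\infty(1-e^{-zx})f_*(x)dx$, and $f_*$ is completely monotone. Let $\phi$ be the function given by Theorem \ref{TA}(iii). Then $\Phi_*'(z)/\Phi_*(z)=\int_0^\infty(z+\theta)^{-2}\phi(\theta)d\theta$ is the Laplace transform of
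\[
w_*(x)=x\int_0^\infty e^{-\theta x}\phi(\theta)d\theta .
\]
This function is positive unless $\phi=0$ a.e., that is, unless $\Phi_*\equiv1$. By concavity the derivatives converge in (\ref{lim}), so $t^{-1}\hat w(z/t)\to\Phi_*'(z)/\Phi_*(z)$. By the continuity theorem, the measures with mass $w(k)/t$ at $k/t$ converge vaguely to $w_*(x)dx$. Averaging over short intervals and using Lemma \ref{L3}, we get $w(k)\to w_*(x)$.

It remains to show that $\omega(\theta/t)\to\pi\phi(\theta)$ for almost all $\theta$; bounded convergence then gives $\tilde w(t)\to w_*(1)$. The entire functions $R_t(z)/\Phi(1/t)$ are locally uniformly bounded, by (\ref{Phib}). For $z<0$ we have $R_t(z)=\Phi(-z/t)+\sum_{k>t}f(k)e^{zk/t}$, and $tf(k)\le C\Phi(1/t)$ for $k>t$. By Vitali's theorem these functions converge to an entire function $R_*$, and
\[
\Phi_*(-z)=R_*(z)-\int_1^\infty e^{zx}f_*(x)dx,\qquad\re z<0 .
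\]
Let $\Lambda$ be the ray $\{re^{3\pi i/4}:r\ge0\}$. In the sector between $[1,\infty)$ and $1+\Lambda$ we have $|x+y|\ge c(1+y)$ for $y\ge0$, so $f_*$ is analytic and bounded there. The function
\[
D(z)=R_*(z)-\int_{1+\Lambda}e^{zx}f_*(x)dx
\]
is analytic for $-\pi/4<\arg z<3\pi/4$. Rotating the contour shows that $D(z)=\Phi_*(-z)$ for $\pi/2<\arg z<3\pi/4$, hence for $0<\arg z<3\pi/4$. So the zeros of $D$ are isolated, and by Theorem \ref{TA}(iii),
\begin{equation}\label{argD}
D(\theta)\ne0,\qquad\arg\overline{D(\theta)}=\pi\phi(\theta)\qquad\text{for almost all }\theta>0 .
\end{equation}
Next, by regular variation and Cauchy's theorem, locally uniformly in $y\ge0$,
\[
h_{t,\theta}(y)\to e^{-\theta y}\Bigl(J\theta^\beta-\beta\int_{1/\theta}^{1+y}e^{\theta x}x^{-\alpha}dx\Bigr)=\beta\int_{1+\Lambda}e^{\theta x}(x+y)^{-\alpha}dx .
\]
Here we used $J\theta^\beta=\beta\int_{1/\theta+\Lambda}e^{\theta x}x^{-\alpha}dx$. Lemma \ref{L2} and Fubini's theorem now give
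\[
\frac{V(\theta/t)}{\Phi(1/t)}\bigl(\lambda-\Psi(\theta/t)\bigr)=\frac{R_t(\theta)}{\Phi(1/t)}-\sigma_t\int h_{t,\theta}\,dv_t\to D(\theta).
\]
The argument is continuous on the closed upper half-plane with $0$ removed. Taking conjugates and using (\ref{argD}) completes the proof.
\end{proof}

\medskip\noindent{\bf Proofs of main results.}

\begin{proof}[Proof of Theorem \ref{T3}]
A bound that is uniform in $0<\lambda\le1$ extends to $\lambda=0$ by monotone convergence. So it suffices to find, in every sequence $(t,\lambda)$, a subsequence along which $w(t)\sim\tilde w(t)$. Lemma \ref{L4} provides one unless $\Phi_*\equiv1$, which we assume from now on. Put
\[
K=1-\sum_{k\le t}f(k),\qquad\eps=\frac{t\tilde f(t)}K,\qquad\chi(x)=\frac1K\sum_{k\le t}f(k)\min\{1,k/x\}.
\]
Since $\Phi_*'(1)=0$, we have $\sum_kf(k)(k/t)e^{-k/t}=o(\Phi(1/t))$. Hence $K\sim\Phi(1/t)$ and $\chi(t)\to0$. By (\ref{reg}) and (\ref{bb}), also $\eps\to0$. Note that $\chi(x)$ is nonincreasing and $x\chi(x)$ is nondecreasing.

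Insert the definition of $R_x(1)$ in (\ref{WH1}) and use (\ref{reg}), (\ref{bb}). We obtain
\begin{equation}\label{re}
\frac{V(1/x)(\lambda-A(1/x))}K=
\begin{cases}1+O(\chi(x)),&1\le x\le t,\\
1+O\bigl(\chi(t)+\eps(x/t)^{1-\delta}\bigr),&x\ge t.\end{cases}
\end{equation}
Let $m=2\alpha+3$. Fix $\eta>0$ so small that $4\cdot3^{m+1}\eta\le1$ and that the first line of (\ref{re}) is at least $1/2$ whenever $\chi(x)\le\eta$. Let $r$ be the least positive integer with $\chi(r)\le\eta$, and let $T=t/r$. Since $\chi(at)\le\chi(t)/a\to0$ for fixed $a\in(0,1]$, we have $T\to\infty$.

By (\ref{re}), for large $t$ we have $\omega(\theta/t)\le2b(t/\theta)/K$ whenever $\eps^{1+\delta}\le\theta\le T$. Also $\omega(\theta/t)\sim b(t/\theta)/K$ for each fixed $\theta>0$. From (\ref{reg}), and from $b(x)\le Cb(1)$ for $x<1$, we get
\[
b(t/\theta)/K\le C\eps(\theta^{\delta-1}+\theta^\alpha),\qquad\theta>0 .
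\]
The range $\theta<\eps^{1+\delta}$ contributes $o(\eps)$ to $\tilde w(t)$. Dominated convergence and (\ref{ft}) therefore give
\begin{equation}\label{wt}
\tilde w(t)=(1+o(1))\eps+\frac T\pi\int_1^\infty e^{-\theta T}\omega(\theta/r)d\theta .
\end{equation}
Passing to a subsequence, we may assume that one of the following cases holds throughout.

\smallskip\noindent{\it Case 1: $\eps\ge T^{-m}$.} The last term of (\ref{wt}) is at most $e^{-T}$, so $\tilde w(t)\sim\eps$. We show that $w(t)\sim\eps$.

The values $u(j)$, $j\le t$, depend only on $f(1),\dots,f(t)$, whence $\sum_{j\le t}u(j)\le1/K$. In each term of $ju(j)=(g*u*u)(j)$, one of the three indices is at least $j/3$. Hence
\begin{equation}\label{rec}
u(j)\le CK^{-2}\tilde f(j)+2\chi(j)\max_{j/3\le i\le j}u(i),\qquad1\le j\le t .
\end{equation}
Let $Q_j=(j/t)^{m+1}tKu(j)$ and $Q=\max_{r\le j\le t}Q_j$. For $r\le j<3r$, (\ref{ub}) gives $Q_j\le CT^{-m}\le C\eps$. For $3r\le j\le t$, (\ref{rec}) and (\ref{reg}) give
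\[
Q_j\le C\eps+2\eta3^{m+1}Q\le C\eps+Q/2 .
\]
Thus $Q\le C\eps$, and so
\[
\sum_{t/2<j\le t}u(j)g(t-j)\le\frac{C\eps}{tK}\sum_{k\le t}kf(k)=C\eps\chi(t)=o(\eps).
\]
The measures with mass $Ku(j)$ at $j/t$ have Laplace transforms $K/\Phi(z/t)\to1$. They therefore converge vaguely to the unit mass at $0$. Moreover, $g(t-j)\le CK\eps$ for $j\le t/2$, and $g(t-j)\sim K\eps$ for $j=o(t)$. Hence $\sum_{j\le t/2}u(j)g(t-j)\sim\eps$, and $w(t)\sim\eps$.

\smallskip\noindent{\it Case 2: $\eps<T^{-m}$.} Put $\zeta=t\tilde f(r)/K$. By (\ref{reg}), $\zeta\le CT^{\alpha+1}\eps$. Hence, for every fixed $a>0$,
\begin{equation}\label{zeta}
\zeta T^2\to0,\qquad\zeta^2=o(\eps),\qquad\zeta T^2e^{-aT}=o(\eps).
\end{equation}
Since $\zeta\ge\tilde p(r)/2$, we have $r\to\infty$. Then $\chi(r)\le\eta<\chi(r-1)\le\chi(r)r/(r-1)$ shows that $\chi(r)\to\eta$. For every fixed $a\in(0,1]$ we get from (\ref{reg})
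\begin{equation}\label{mid}
\sum_{ar<k\le t}f(k)\le C_a\zeta K,\qquad\text{and hence}\qquad\sum_{k\le ar}f(k)\frac kr\sim\eta K .
\end{equation}
Put $H(\theta)=R_r(\theta)/K$. Use (\ref{mid}) with $a$ arbitrarily small, together with $\sum_{k>t}f(k)e^{-zk/r}\le Ke^{-zT}$. For $z>0$ and $\theta\ge0$ we obtain
\[
\Phi(z/r)/K\to1+\eta z,\qquad H(\theta)\to1-\eta\theta,\qquad H'(0)\to-\eta .
\]
The function $H$ is concave, so eventually $H'\le-\eta/2$ on $[0,\infty)$. Its zero $\theta_0$ tends to $1/\eta>4$. We shall show that both $\tilde w(t)$ and $w(t)$ are equivalent to $\eps+e^{-\theta_0T}$.

For $1\le\theta\le2\theta_0$, relation (\ref{WH1}) with $x=r/\theta$ and (\ref{mid}) give
\[
K^{-1}V(\theta/r)\bigl(\lambda-\Psi(\theta/r)\bigr)=H(\theta)+O(\zeta).
\]
If in addition $|\theta-\theta_0|\ge T^{-2}$, then $|H(\theta)|\ge\eta T^{-2}/2$, and so
\[
\omega(\theta/r)/\pi={\mathbb I}_{\{\theta>\theta_0\}}+O(\zeta T^2).
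\]
By (\ref{zeta}) this error contributes $o(\eps)$ to (\ref{wt}). The sets $|\theta-\theta_0|<T^{-2}$ and $\theta>2\theta_0$ have mass $o(e^{-\theta_0T})$ under $Te^{-\theta T}d\theta$. Thus $\tilde w(t)\sim\eps+e^{-\theta_0T}$.

Let $f_1$ and $f_2$ be the restrictions of $f$ to $[1,r]$ and $(r,t]$. Define $\hat u_1=1/(1-\hat f_1)$, $w_1=(kf_1(k))*u_1$ and $d=f_2*u_1$. For large $t$,
\begin{equation}\label{u1}
K\sum_ju_1(j)=1/H(0)\to1,\qquad K\sum_ju_1(j)e^{j/r}=1/H(1)\le2 .
\end{equation}
Hence $\sup d\le C\zeta/t$ and $\sum d\le C\zeta$, so $\sup d^{*n}\le(C\zeta)^n/t$. Take logarithms in $1-\hat f_1-\hat f_2=(1-\hat f_1)(1-\hat d)$ and compare coefficients. For $k\le t$ this gives
\begin{equation}\label{split}
w(k)=w_1(k)+k\sum_{n\ge1}\frac{d^{*n}(k)}n=w_1(k)+kd(k)+O(\zeta^2).
\end{equation}
In $td(t)=t\sum_ju_1(j)f_2(t-j)$, the terms $j>at$ contribute $O(\zeta e^{-aT})=o(\eps)$ for every fixed $a>0$, by (\ref{u1}). Letting $a\downarrow0$ and using (\ref{reg}), (\ref{u1}), we obtain $td(t)\sim\eps$.

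Finally let $W(k)=w_1(k)e^{\theta_0k/r}$. Lemma \ref{L4} applies to the sequence $(r,\lambda)$, with limit $(1+\eta z)/(1+\eta)$ in (\ref{lim}) and hence with $w_*(x)=e^{-x/\eta}$. By (\ref{split}), $w_1(k)=w(k)+O(\zeta)$ for $k\le t$. Therefore $W(k)\to1$ uniformly in $r<k\le2r$. For $k>2r$ we have $w_1(k)=(f_1*w_1)(k)$, that is,
\[
W(k)=\sum_{1\le j\le r}f(j)e^{\theta_0j/r}W(k-j).
\]
The weights sum to one because $H(\theta_0)=0$. By induction, $W(t)$ lies between the minimum and the maximum of $W$ on $(r,2r]$. So $w_1(t)\sim e^{-\theta_0T}$. Now (\ref{split}) and (\ref{zeta}) give $w(t)\sim\eps+e^{-\theta_0T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For real $x$ and $y>0$ let $G(x)=\PP(Nx>1)$ and $\mathcal G(x+iy)=\EE G(x+yZ)$. The function $G$ varies regularly at $0+$ with index $\nu$, and $G(1/n)\sim nq(n)/\nu$. Put
\[
I(t)=\int_0^\infty e^{-\theta t}\mathcal G(\Psi(\theta))d\theta,\qquad I_0(t)=\int_0^\infty e^{-\theta t}G(A(\theta))d\theta,
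\]
and $q^*(n)=n^{-1}\EE\bigl((1+1/N)^{-n};N\ge1\bigr)$. We have $\sum_nnq^*(n)=\EE N$, and by Theorem \ref{TA}(i),
\[
q^*(n)=\int_0^\infty e^{-nx}G(e^x-1)dx\sim\Gamma(\nu)q(n).
\]
Apply Theorem \ref{T3} with $\lambda=1/N$ and take expectations on $\{N\ge1\}$. This yields
\begin{equation}\label{mix}
\sum_{n\ge1}q^*(n)\PP(S_n=t)\sim I(t).
\end{equation}

For fixed $n$ we have $\PP(S_n=t)\sim np(t)$. This follows by induction and dominated convergence from
\[
\PP(S_{n+1}=t)=\sum_{k\le t/2}\PP(S_n=k)p(t-k)+\sum_{k<t/2}p(k)\PP(S_n=t-k),
\]
since $\sup_{k\ge t/2}p(k)=O(p(t))$. By (\ref{mix}) and Fatou's lemma, $\liminf I(t)/p(t)\ge\EE N$.

Let $e_n=q(n)-q^*(n)/\Gamma(\nu)$, so that $e_n=o(q^*(n))$. By (\ref{mix}), for every $\eta>0$ and all sufficiently large fixed $n_0$, we have for large $t$
\[
\Bigl|\PP(S_N=t)-\frac{I(t)}{\Gamma(\nu)}-p(t)\sum_{1\le n\le n_0}ne_n\Bigr|\le\eta I(t).
\]
If $\EE N=\infty$, then $p(t)=o(I(t))$, and (\ref{main2}) follows. Values of $\theta$ bounded away from $0$ contribute an exponentially small amount to the integrals. So the alternative integrands in (ii) come from Lemma \ref{L5}.

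If $\EE N<\infty$, we get
\[
\PP(S_N=t)=I(t)/\Gamma(\nu)+\bigl(1-1/\Gamma(\nu)\bigr)(\EE N)p(t)+o(I(t)).
\]
Lemma \ref{L5}(ii) and (\ref{ft}) give $I(t)\sim I_0(t)+(\EE N)p(t)$, and (\ref{main1}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{TA}(i), $I_0(t)\sim\Gamma(1+\rho\nu)\PP(N>n_t)/t$. This proves the formula when $\EE N<\infty$. If $\gamma=2$, then $\Gamma(\nu)=1$ and $M(1/|\Psi(\theta)|)$ varies slowly at $0$. So the term $\pi^{-1}BM(1/|\Psi|)$ in Theorem \ref{T1}(ii) contributes $(1+o(1))M(n_t)p(t)$. If $\gamma<2$, then $\arg\Psi\to0$ gives $I\sim I_0$, while
\[
M(n_t)p(t)\asymp n_t\oF(t)\,\PP(N>n_t)/t=o(I_0(t)).
\]

In case (a), dominated convergence gives $A(\theta)\sim\mu\theta$ and $B(\theta)=o(\theta)$. In case (b),
\[
A(1/t)=t^{-1}\EE\min\{X^+,t\}+O\bigl(\oF(t)+t^{-1}\EE\min\{X^-,t\}\bigr).
\]
By Karamata's theorem, $\EE\min\{X^+,t\}$ varies slowly and is of larger order than $t\oF(t)$. For $\mu=0$ we have
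\begin{equation}\label{A0}
A(\theta)=\EE\bigl(e^{\theta X}-1-\theta X;\,\theta X\le1\bigr)+O\bigl(\EE(\theta X;\,\theta X>1)\bigr).
\end{equation}
In case (c) this is $\sim\theta^2\EE X^2/2$, and $B(\theta)=o(\theta^2)$. In case (d) the positive values of $X$ contribute $o(\PP(\theta X<-1))$ to (\ref{A0}), by Karamata's theorem. The negative values contribute
\[
\int_0^\infty(1-e^{-y})\PP(\theta X<-y)dy\sim\frac{\Gamma(2-\rho)}{\rho-1}\PP(\theta X<-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By regular variation, as $\theta\downarrow0$,
\[
\frac{\Psi(\theta)}{\oF(1/\theta)}\to\beta\int_0^1(e^x-1)x^{-\alpha}dx+J-1-\kappa\Gamma(1-\beta)=-\Gamma(1-\beta)(e^{-i\pi\beta}+\kappa).
\]
For the equality, note that the first three terms form the integral of $\beta(e^x-1)x^{-\alpha}$ from $0$ through $1$ to $1+i\infty$, and move this path to the upper side of the negative axis. Now apply Theorem \ref{T1}(ii), Theorem \ref{TA}(i) and $\Gamma(\nu)\sin\nu\pi=\pi/\Gamma(1-\nu)$.
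\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (ii) is Corollary \ref{C1}(a). Indeed, $M(t/\mu)\sim M(t)$ for $\gamma\ge2$, and the term containing $M$ is negligible for $\gamma<2$.

We turn to (i). By (\ref{main1}), relation (\ref{r1}) is equivalent to $I_0(t)=o(p(t))$. In view of (\ref{ft}), this is implied by (\ref{crit}).

Conversely, let $I_0(t)=o(p(t))$. For small $\theta$ put $\varphi(a)=\EE(e^{aX};\theta X\le1)-1$. This function is convex on $[0,\infty)$, $\varphi(0)\le0$, and $|A(a)-\varphi(a)|\le C_1\oF(1/\theta)$ for $\theta\le a\le2\theta$. Suppose first that $A(\theta)>4C_1\oF(1/\theta)$. Then $\varphi(\theta)>0$, so $\varphi$ increases beyond $\theta$, and $A(a)\ge A(\theta)/2$ on $[\theta,2\theta]$. With $t=\lceil1/\theta\rceil$ we get
\[
G(A(\theta))\le CG(A(\theta)/2)\le CtI_0(t)=o(\oF(1/\theta)).
\]
For the remaining $\theta$ we have $G(A(\theta))\le G(4C_1\oF(1/\theta))=o(\oF(1/\theta))$, because $\EE N<\infty$ implies $G(x)=o(x)$. This proves (\ref{crit}).

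Since $G(x)=o(x)$ and $G$ varies regularly, (\ref{crit}) is unaffected if we add $O(\oF(1/\theta))$ to $A$, or multiply $A$ by a factor $\asymp1$. We always have $A(\theta)\le C\EE\min\{\theta X^+,1\}$. This bound is $O(\oF(1/\theta))$ if $\alpha<2$. In general it varies regularly with index $\min\{\beta,1\}$, and $\nu\min\{\beta,1\}>\beta$ if $\gamma>\max\{\alpha,2\}$. If $\EE X^+<\infty$, then $A(\theta)/\theta\to\mu$, which gives the claims for $\mu<0$ and $\mu>0$. The last claim follows from (\ref{A0}). Indeed, $e^x-1-x\asymp\min\{x^2,|x|\}$ for $x\le1$, and $\EE(\theta X;\theta X>1)=O(\oF(1/\theta))$ for $\alpha>2$.
\end{proof}

\section{Auxiliary results}

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT}, and the extended continuity theorem for Laplace transforms \cite[XIII.1]{Fe}. The other facts that we need are collected below. For (i) see \cite[Sections 1.7, 4.1]{BGT}. Part (ii) consists of the Spitzer--Baxter identity and the duality lemma \cite[XVIII.3, XII.2]{Fe}. Part (iii) is \cite[Theorem 6.10]{SSV}; its last assertion is Fatou's theorem for the Poisson integral.

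\begin{tm}\label{TA}
(i) Let $U\ge0$ be measurable on $(0,\infty)$, bounded by a polynomial, and regularly varying at $0$ with index $\rho\ge0$. Then $\int_0^\infty e^{-\theta t}U(\theta)d\theta\sim\Gamma(1+\rho)U(1/t)/t$ as $t\to\infty$.

\noindent(ii) For a random walk on $\mathbb Z$ let $\tau=\min\{n\ge1:S_n>0\}$ and $\tau'=\min\{n\ge1:S_n\le0\}$. For $0<s<1$ and $z\ge0$,
\begin{align*}
1-\EE(s^\tau e^{-zS_\tau};\tau<\infty)&=\exp\Bigl\{-\sum_{n\ge1}\frac{s^n}n\EE(e^{-zS_n};S_n>0)\Bigr\},\\
\sum_{n\ge0}s^n\EE(e^{zS_n};\tau>n)&=\bigl(1-\EE(s^{\tau'}e^{zS_{\tau'}};\tau'<\infty)\bigr)^{-1}.
\end{align*}
(iii) Let $\Phi_*(z)=a_0+a_1z+\int_0^\infty(1-e^{-zx})f_*(x)dx$ be finite and positive for $z>0$, where $a_0,a_1\ge0$ and $f_*$ is completely monotone. Then there are $a\in\mathbb R$ and a measurable $\phi:(0,\infty)\to[0,1]$ such that
\[
\Phi_*(z)=\exp\Bigl\{a+\int_0^\infty\Bigl(\frac\theta{1+\theta^2}-\frac1{z+\theta}\Bigr)\phi(\theta)d\theta\Bigr\}.
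\]
This formula extends $\Phi_*$ analytically to $\mathbb C\setminus(-\infty,0]$, and $\arg\Phi_*(-\theta+iy)\to\pi\phi(\theta)$ as $y\downarrow0$, for almost all $\theta>0$.
\end{tm}

\section{Appendix}

Recall that $G(x)=\PP(Nx>1)$ and $\mathcal G(x+iy)=\PP(N(x+yZ)>1)$.

\begin{lem}\label{L5}
Assume the second relation of (\ref{RV}). Let $z=x+iy\to0$ with $y>0$, and put $r=|z|$, $\psi=\pi-\arg z$.

(i) If $\gamma<2$, then $\mathcal G(z)\sim G(r)\sin(\nu\psi)/\sin(\nu\pi)$.

(ii) If $\gamma\ge2$, then $\mathcal G(z)\sim G(x)+\pi^{-1}yM(1/r)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L5}]
(i) The density of $(x+yZ)/r$ is $k(s)=\pi^{-1}\sin\psi/(s^2+2s\cos\psi+1)$, so $\mathcal G(z)=\int_0^\infty G(rs)k(s)ds$. We have the classical integrals
\[
\int_0^\infty k(s)ds=\frac\psi\pi,\qquad\int_0^\infty s^ak(s)ds=\frac{\sin a\psi}{\sin a\pi},\quad0<a<1 .
\]
Fix $a\in(\nu,1)$. By monotonicity, regular variation and Potter's bounds, $|G(rs)/G(r)-s^\nu|\le o(1)(1+s^a)$ uniformly in $s>0$. Since $\int_0^\infty(1+s^a)k(s)ds\le C\psi\le C\sin\nu\psi$, the claim follows.

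(ii) By Karamata's theorem, $M$ varies slowly, $\EE(N;N\le s)\sim M(s)$ as $s\to\infty$, and $G(2r)=o(rM(1/r))$. On the event $2rN\le1$,
\[
\PP\bigl(N(x+yZ)>1\,\big|\,N\bigr)=\frac1\pi\arctan\frac{yN}{1-xN}=\frac{yN}\pi\bigl(1+O(rN)\bigr).
\]
Slow variation gives $\EE(rN^2;2rN\le1)=o(M(1/r))$. So this event contributes $(1+o(1))\pi^{-1}yM(1/r)$ to $\mathcal G(z)$.

Let $\Delta\le G(2r)$ be the contribution of the event $2rN>1$. Passing to subsequences, we need only consider three cases. If $y\ge cr$, then $\Delta$ and $G(x)$ are both $o(yM(1/r))$. If $y=o(r)$ and $x<0$, then $G(x)=0$ and $\Delta\le G(2r)y/|x|=o(yM(1/r))$. If $y=o(r)$ and $x>0$, then for every fixed $\eta>0$ the conditional probability tends to $1$ uniformly on $Nx>1+\eta$, and to $0$ uniformly on $Nx<1-\eta$. Hence $\Delta\sim G(x)$, by regular variation.
\end{proof}

\end{document}
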